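# The Kosterlitz-Thouless temperature of weakly coupled Luttinger liquids: rigorous two-sided bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a planar array of Tomonaga-Luttinger liquids with Luttinger parameter $K$ and Josephson coupling $g$, the low-energy model of strongly anisotropic bosons in two dimensions. Its Berezinskii-Kosterlitz-Thouless (BKT) temperature has been estimated as $T_c\propto g^{2K/(4K-1)}$ by approximations that do not control vortices. We prove that, for every $K>1/2$ and every $g>0$, the continuum model has a phase with algebraic correlations at positive temperature, and that
$$\lambda\,T_{\rm MF}\le T_c\le T_{\rm MF}.$$
Here $T_{\rm MF}$ is the explicit chain mean-field temperature, and a single constant $\lambda>0$ serves for all $K\ge1$. The lower bound also holds with a short-distance cutoff. It comes from a comparison with a classical Villain model, in which correlation inequalities replace the harmonic approximation.

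## I. Introduction

An optical lattice can divide a two-dimensional Bose gas into parallel tubes and reduce the tunneling between them at will. This gives experimental access to the crossover from one to two dimensions [1]. A single tube is a Tomonaga-Luttinger liquid (TLL), whose correlations decay exponentially at any $T>0$. A plane can have algebraic correlations below a BKT temperature $T_c$. The question is whether this phase survives at arbitrarily weak tunneling, and at which temperatures.

You, Lee, Fang, Cazalilla and Wang [2] studied it with the self-consistent harmonic approximation (SCHA), Quantum Monte Carlo (QMC) simulations and the perturbative renormalization group (RG). They obtained $T_c\simeq C\,(t_y/t_x)^{2K/(4K-1)}$ and fitted $C$ to their data. Chain mean-field theory gives the same exponent with a definite amplitude [3]. In three dimensions, simulations find that this theory needs only a moderate correction factor [4,5]. In two dimensions, Pizzino, Yao and Giamarchi [6] found the exponent in the crossover temperature of finite systems. They also stressed that it is not guaranteed there, because no condensate exists.

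None of these arguments is controlled at the transition. Mean-field theory assumes a condensate. The SCHA omits vortices and imposes the universal jump by hand. The RG finds the scale at which the coupling becomes of order one, but does not determine the phase below that scale. Rigorous results on the BKT phase go back to Fröhlich and Spencer [7], and have since been simplified [8,9] and sharpened [10]. They concern classical lattice models. To our knowledge, none gives the scale of $T_c$ for weakly coupled quantum chains.

Here we prove that the phase exists, and that mean-field theory gives its transition temperature up to a factor bounded uniformly in $g$ and in $K\ge1$. The main result is the lower bound. We integrate out the quantum fluctuations in steps, each of which can only decrease correlations, until a low-temperature Villain model remains.

Section II defines the model, states the theorem and collects the tools. Section III proves exponential decay above $T_{\rm MF}$, and Sec. IV proves the lower bound. Section V compares with the QMC fits and lists what remains open. Two standard arguments are given in the appendices.

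## II. Models and Methods

### A. Josephson-coupled Tomonaga-Luttinger liquids

We set $\hbar$, $k_B$ and the sound velocity $v$ to one. We write $z=x+i\tau$, where $\tau$ has period $\beta=1/T$. The action is
$$S=\frac12\sum_j\mathcal D(\theta_j)-2g\sum_j\int d^2z\,{\rm Re}\,\psi_j\bar\psi_{j+1},\qquad \mathcal D(\theta)=\frac K\pi\int d^2z\,|\nabla\theta|^2. \tag{1}$$
Here $\psi_j=a^{-1/4K}e^{i\theta_j^a}$, and $\theta^a(z)$ is the average of $\theta$ over the circle of radius $a<\beta/2$ about $z$. This is the phase-only action of Ref. [2], with $g=t_y\rho_0a^{1/2K}$. The continuum model, denoted $a=0$, is the limit $a\to0$ at fixed $g$.

Let $\mathbb E$ denote the average at $g=0$. The chains are then independent, and each has an additive constant that is uniform modulo $2\pi$. For a charge distribution $\rho$ of total charge zero, $\theta(\rho)$ is Gaussian with
$${\rm Var}\,\theta(\rho)=\sup_f\,[2\rho(f)-\mathcal D(f)]=-\frac1{2K}\iint\ln|d(z-w)|\,\rho(dz)\rho(dw), \tag{2}$$
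where $d(z)=(\beta/\pi)\sinh(\pi z/\beta)$. For $a=0$, Cauchy's determinant identity gives
$$\mathbb E\prod_{k=1}^m\psi(z_k)\bar\psi(w_k)=\Big|\det\frac1{d(z_k-w_l)}\Big|^{1/2K}. \tag{3}$$
In particular, the correlation function of one chain is $G_1=|d|^{-1/2K}$.

Let $K>1/2$, and put $M_A=\int_A\psi_j\bar\psi_{j+1}$ for a bounded region $A$. As in Ref. [11],
$$\mathbb E|M_A|^{2m}\le(m!)^p\Big(\iint|d(z-w)|^{-1/K}\Big)^m,\qquad p=\max(1,1/K)<2, \tag{4}$$
with both integrals over the $a$-neighborhood of $A$. For $a=0$ this follows by expanding the determinant, using subadditivity of $x^{1/K}$ if $K\ge1$ and Minkowski's inequality otherwise. Jensen's inequality for the circle averages reduces $a>0$ to this case. The same argument applies to $\int_A\psi_j$.

These variables therefore have all exponential moments, uniformly in $a$. They converge in $L^2$ as $a\to0$ [12], so finite-volume averages converge as well.

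We switch on the coupling for $|x|,|j|\le L$ and denote the resulting average by $\langle\cdot\rangle_L$. Our observable is the field integrated over a window of the order of the thermal length:
$$\Psi_j(x)=\int_x^{x+K\beta}\!dx'\int_0^\beta\! d\tau\,\psi_j,\qquad G(x,j)=\lim_{L\to\infty}\big\langle\Psi_0(0)\overline{\Psi_j(x)}\big\rangle_L.$$
The limit is increasing, by Lemma 1 below. We measure separation by $R=|j|+|x|/K\beta$.

### B. Main result

The substitution $w=e^{2\pi z/\beta}$ turns the susceptibility of one chain into a complex beta integral. For $K>1/4$,
$$\chi=\int G_1=\Big(\frac\beta{2\pi}\Big)^{2-1/2K}F(K),\qquad F(K)=\sin\frac\pi{4K}\;{\rm B}^2\Big(\frac1{8K},1-\frac1{4K}\Big). \tag{5}$$
The mean-field condition $2g\chi=1$ gives [3]
$$T_{\rm MF}=\frac1{2\pi}\,[2gF(K)]^{2K/(4K-1)}. \tag{6}$$
We also define a crossover length $\ell$ by $gK\ell^{2-1/2K}=1$. Since $F(K)\sim16\pi K$ at large $K$, the ratio $F(K)/K$ is bounded on each half-line $K\ge K_*>1/4$. Hence $T_{\rm MF}\ell$ is bounded for $K\ge1/2$.

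**Theorem.** *Fix $K_0>1/2$, and let $K\ge K_0$ and $g>0$.*

*(a) If $a=0$ and $T>T_{\rm MF}$, then $G\le Ce^{-\mu R}$ for some $\mu>0$.*

*(b) For every $\alpha>0$ there is $\lambda>0$, depending only on $\alpha$ and $K_0$, with the following property. If $T\le\lambda T_{\rm MF}$ and $0\le a\le\ell/8$, then $G\ge C^{-1}R^{-\alpha}$ for all large $R$.*

*(c) If $a=0$, then at every $T>0$ we have $G\le C(1+R)^{-\alpha'}$ for some $\alpha'>0$.*

*The constants $C,\mu,\alpha'$ may depend on $K,g,T$, and in (b) on $\alpha$.*

At a fixed cutoff, the condition $a\le\ell/8$ holds for all small $g$.

For $a=0$, rescaling lengths by $\beta$ leaves only the parameters $K$ and $g\beta^{2-1/2K}$, and $G$ increases with $g$. There is thus a single temperature $T_c$ above which $G$ decays exponentially and below which it does not. Taking $\alpha=1$ in (b), we obtain
$$T_c=A(K)\,T_{\rm MF},\qquad 0<\inf_{K\ge K_0}A(K),\qquad A(K)\le1. \tag{7}$$
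Scaling alone would allow $A=0$. The choice $K_0=1$ covers the range of Luttinger parameters of the repulsive Bose-Hubbard chain.

### C. Correlation inequalities

Let $X$ be a centered Gaussian vector. We allow some components to be independent uniform angles, which enter with integer coefficients. A *ferromagnet* is the law of $X$ weighted by $\exp\sum_bJ_b\cos(k_b\cdot X)$, with all $J_b\ge0$. Put $\Omega(\rho)=\langle e^{i\rho\cdot X}\rangle$. For $a>0$ and finite $L$, Eq. (1) is a limit of ferromagnets by Riemann sums.

**Lemma 1.** *In a ferromagnet $\Omega\ge0$, and:*

*(i) Replacing $J_b\cos(k_b\cdot X)$ by $J_b'\cos(k_b\cdot X+\omega_b)$, with $0\le J_b'\le J_b$ and any phases $\omega_b$, cannot increase $|\Omega(\rho)|$.*

*(ii) Increasing the covariance of $X$, as a quadratic form, cannot increase $\Omega(\rho)$.*

*(iii) $\Omega(\rho)^2\,\Omega(\rho')^2\le\Omega(\rho+\rho')\,\Omega(\rho-\rho')$.*

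Part (i) is due to Ginibre [13] and to Messager, Miracle-Solé and Pfister [14]. Part (ii) is due to Fröhlich and Park [15]. Part (iii) is the analogue of an inequality of Regev and Stephens-Davidowitz [16]. Appendix A gives the proof. When we apply (ii) to chains, it suffices to compare neutral charge distributions, because the additive constants are uniform.

A *bond* is a function $W(t)\propto\mathbb E\exp\sum_bJ_b\cos(t+k_b\cdot X)$, with $J_b\geq0$, of the difference $t$ of two angles. Its internal variables $X$ appear nowhere else in the system. We write its Fourier coefficients as $W_k$, normalized so that $W_0=1$. The Villain weight is
$$V_s(t)=\sum_{k\in\mathbb Z}e^{-sk^2/2}e^{ikt}.$$
The next lemma reduces an arbitrarily complicated bond to a Villain bond, using only $W_1$. It plays the role that Wells' inequality plays for diluted models [17].

**Lemma 2.** *For each $s>0$ there is $\epsilon>0$ with the following property. In a ferromagnet, replacing any bonds that have $W_1\ge e^{-\epsilon/2}$ by $V_s$ cannot increase the correlations of the remaining variables.*

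*Proof.* Apply Lemma 1(iii) to the isolated bond, with $t$ uniform. It gives $W_{k+1}W_{k-1}\ge W_1^2W_k^2$. By induction $W_{k+1}/W_k\ge W_1^{2k+1}$, so
$$e^{-\epsilon k^2/2}\le W_k\le1.$$
For $\epsilon<s$, define $\nu(t)=\sum_ke^{-sk^2/2}W_k^{-1}e^{ikt}$. Then
$$|\nu(t)-V_s(t)|\le V_{s-\epsilon}(0)-V_s(0).$$
For small $\epsilon$ the right side is less than $\min V_s>0$, so $\nu\ge0$.

Since $V_s$ is the convolution of $W$ and $\nu$, the Villain system is a positive mixture of systems with shifted bonds $W(t+\omega)$. Lemma 1(i) applies to each of them. ∎

### D. Two known results

**Villain model** (Fröhlich and Spencer [7]; see Ref. [10] for sharp asymptotics). For every $\alpha>0$ there is $s>0$ such that the model on $\mathbb Z^2$ with weight $V_s$ on each edge satisfies
$$\langle\cos(\Theta_0-\Theta_y)\rangle\ge C^{-1}(1+|y|)^{-\alpha}. \tag{8}$$
The average is the infinite-volume limit with free boundary conditions.

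**Reconstruction from the vertex operator** (Aru and Junnila [18], Theorem 1). Let $\Delta$ be a centered Gaussian field on a bounded simply connected planar domain. Suppose its covariance is $b^2\ln(1/|z-w|)+h(z,w)$, where $0<b^2<2$ and $h$ is $C^2$, integrable and bounded above. Then $\nabla\Delta$ is a measurable function of the random distribution
$$:\!e^{i\Delta}\!:\;=\lim_{\delta\to0}e^{i\Delta_\delta+{\rm Var}\,\Delta_\delta/2},$$
where $\Delta_\delta$ is a mollification of $\Delta$.

## III. Above the mean-field temperature

We prove (a) by an inequality of the Newman–Simon type [19]. Expand the determinant in Eq. (3) along its first row. Since $1/2K\le1$,
$$\mathbb E\prod_{k}\psi(z_k)\bar\psi(w_k)\le\sum_lG_1(z_1-w_l)\;\mathbb E\prod_{k\ne1}\psi(z_k)\prod_{k\ne l}\bar\psi(w_k). \tag{9}$$

Let $h_j(z)=\langle\psi_j(z)\overline{\Psi_0(0)}\rangle_L$. The expansion of its numerator in powers of $g$ has nonnegative terms. In each term, apply Eq. (9) to chain $j$ with $z_1=z$.

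The field $\psi_j(z)$ is paired either with the source or with a tunneling event $\psi_{j\pm1}(w)\bar\psi_j(w)$. In the second case $\psi_{j\pm1}(w)$ is left as the new insertion. Resumming the series gives
$$h_j(z)\le\delta_{j0}\int_{\rm window}G_1(z-w)\,d^2w+g\int_{|{\rm Re}\,w|\le L}G_1(z-w)\,[h_{j-1}(w)+h_{j+1}(w)]\,d^2w.$$

Define
$$\|h\|=\sum_j\int_{|x|\le L}e^{\mu(|j|+|x|/K\beta)}h_j,\qquad \chi_\mu=\int e^{\mu|x|/K\beta}G_1.$$
The norm is finite at finite $L$, by the moment bounds. Integrating the inequality yields
$$\|h\|\le C+2ge^\mu\chi_\mu\|h\|,$$
with $C$ independent of $L$. If $2g\chi<1$, then $2ge^\mu\chi_\mu<1$ for small $\mu>0$. Thus $\|h\|$ is bounded uniformly in $L$, which proves (a).

## IV. The low-temperature phase

We now prove (b). Fix numbers
$$\tfrac12<K_3<K_2<K_1<K_0.$$
Let $N\ge3$ and $n\ge1$ be integers, to be chosen later, and assume
$$\beta\ge(Nn+1)\ell. \tag{10}$$
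We work at $0<a\le\ell/8$ and finite $L$. No constant below depends on $a$ or $L$. In Secs. IV A and IV B, constants depend only on $K_0$ unless indicated.

### A. Separating the scales

On each chain, tile the strip $0\le\tau\le(Nn+1)\ell$ by *cells* of width $K\ell/K_0$ and height $\ell$. The *core* of a cell is the concentric rectangle of half its width and height. The bottom row of cells is reserved for the two field insertions. The other $Nn$ rows are divided into *blocks* $\mathcal B_m$, $m\in\mathbb Z$, each $n$ cells wide.

We will bound $\mathcal D$ from below by a sum of decoupled forms. By Eq. (2), this increases the covariance.

We use one elementary inequality twice. If $f_m$ are the averages of a function $f$ over consecutive intervals of length $r$, then
$$\sum_m(f_{m+1}-f_m)^2\le r\int(f')^2. \tag{11}$$
Indeed, $f_{m+1}-f_m$ is the integral of $f'$ against a tent function of area $r$, and the tents sum to at most one. Cauchy–Schwarz gives the claim. The same holds for sequences.

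**Cells.** Rescale each cell $c$ to a unit square. Write $\theta=\Phi_c+\xi_c$, where $\Phi_c$ is the cell average. Let $\xi_{kl}$, $(k,l)\ne(0,0)$, be the coefficients of $\xi_c$ in the orthonormal cosine basis. The part of $\mathcal D$ inside the cell is
$$\mathcal D_c=\pi\sum_{k,l}\Big(K_0k^2+\frac{K^2}{K_0}l^2\Big)\xi_{kl}^2.$$
Define
$$\mathcal A_c=\pi\sum_{k\ge1}k^2(\xi_{k0}^2+\xi_{0k}^2),\qquad\mathcal L=\frac1\pi\sum_{\langle cc'\rangle}(\Phi_c-\Phi_{c'})^2.$$
Apply Eq. (11), with $r=1$, to the average of $\theta$ across each row and across each column of cells. This gives $\mathcal L\le\sum_c\mathcal A_c$. Therefore
$$\mathcal D\ge\sum_c(\mathcal D_c-K_1\mathcal A_c)+K_1\mathcal L.$$
Only the modes with $k=0$ or $l=0$ have been softened. The short-distance singularity of $\xi_c$, and with it the scaling dimension of $\psi$, is unchanged.

**Blocks.** Let $\bar\Phi_m$ be the average over $\mathcal B_m$. Let $\mathcal L_m$ be the part of $\mathcal L$ inside that block. Apply Eq. (11), with $r=n$, in each of the $Nn$ rows and average over rows. This gives
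$$\sum_m(\bar\Phi_{m+1}-\bar\Phi_m)^2\le\frac\pi N\,\mathcal L.$$
Put $\Theta_k=\bar\Phi_{2k}$ and $\zeta_k=\bar\Phi_{2k+1}-\bar\Phi_{2k}$. Then
$$\sum_k[(\Theta_{k+1}-\Theta_k)^2+\zeta_k^2]\le\frac{3\pi}N\,\mathcal L.$$

For a bottom-row cell $c$ below $\mathcal B_{2k}\cup\mathcal B_{2k+1}$, put $\sigma_c=\Phi_c-\Theta_k$. These two blocks and the cells below them form a fixed finite connected graph. Hence $\sum_c\sigma_c^2\le C_{N,n}\mathcal L$.

Now split $K_1\mathcal L$ into $K_2\mathcal L$ and two equal remainders. We obtain
$$\begin{aligned}\mathcal D\ge{}&\sum_c(\mathcal D_c-K_1\mathcal A_c)+K_2\sum_m\mathcal L_m\\&+\frac1{s_N}\sum_k\big[(\Theta_{k+1}-\Theta_k)^2+\zeta_k^2\big]+\frac1{C'_{N,n}}\sum_c\sigma_c^2,\end{aligned} \tag{12}$$
where $s_N=6\pi/[(K_1-K_2)N]$.

In the Gaussian field defined by the right side, the following are all independent: the fields $\xi_c$, the block fields $\Phi-\bar\Phi_m$, the variables $\zeta_k$ and $\sigma_c$, and the steps $\Theta_{k+1}-\Theta_k$.

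**A continuum field on each block.** In the rescaled coordinates, let $\varphi$ be the free field on a block with form $(K_3/\pi)\int|\nabla\varphi|^2$, free boundary conditions and zero mean. Let $\varphi(c)$ be its average over cell $c$. We claim that the covariance of $\Phi-\bar\Phi_m$ is at most that of $\varphi(c)+\gamma_c$, where the $\gamma_c$ are independent Gaussians of variance $C$.

To see this, interpolate $\Phi$ bilinearly between cell centers, and continue it constantly in the normal direction up to the boundary. The resulting function $f$ satisfies
$$\int|\nabla f|^2\le\pi\mathcal L_m,\qquad\sum_c(f(c)-\Phi_c)^2\le C\mathcal L_m.$$
For any real weights $q_c$, the variational formula for the variance then gives
$${\rm Var}\sum_c q_c(\Phi_c-\bar\Phi_m)\le\frac1{K_2}\Big[\Big(K_3{\rm Var}\sum_c q_c\varphi(c)\Big)^{1/2}+C\|q\|_2\Big]^2.$$
Since $K_3<K_2$, the claim follows.

**The comparison model.** Keep the coupling between chains $j$ and $j+1$ only in the cores of the cells of blocks with $m+j$ even. Then make the two changes of covariance just described. By Lemma 1, these operations can only decrease the correlations.

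Each block of each chain now takes part in exactly one interchain coupling. After the internal variables are integrated out, the angles $\Theta_{j,k}$ form a square lattice. Its edges along the chains have weight $V_{s_N}$. Each edge between chains is a bond $W$, whose first coefficient satisfies
$$W_1\ge e^{-s_N}W^0_1,\qquad W^0(t)\propto\mathbb E\prod_{c\subset\mathcal B}w\big(t+\Delta(c)\big). \tag{13}$$
The factor $e^{-s_N}$ accounts for the two variables $\zeta_k$ when $m$ is odd. Tildes will refer to the second chain. Then $\Delta=\varphi-\tilde\varphi$, and the bond of a single cell is
$$w(t)\propto\mathbb E\,e^{2{\rm Re}(e^{it}M)},\qquad M=g\,a^{-1/2K}e^{i(\gamma_c-\tilde\gamma_c)}\int_{\rm core}e^{i(\xi_c^a-\tilde\xi_c^a)}.$$

### B. A single cell

We show that
$$w_1\ge w_*>0, \tag{14}$$
where $w_*$ depends only on $K_0$. All mixed moments of $M$ and $\bar M$ are nonnegative, so
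$$w_1\ge\frac{\mathbb EM}{\sum_{m\ge0}\mathbb E|M|^{2m}/(m!)^2}.$$

For the numerator we need the estimate
$${\rm Var}\,\xi^a_c(z)\le\frac1{2K}\ln\frac\ell a+C\qquad\text{on the core}. \tag{15}$$
The modes with $k=0$ or $l=0$ contribute at most $(4/\pi)\sum_kk^{-2}/(K_0-K_1)$. The other modes have their original variances. Their contribution is at most that of all modes with $l\ne0$ under $\mathcal D_c$.

In the original coordinates, with $\tau$ measured from the bottom of the cell, the covariance of those modes is
$$-\frac1{2K}\sum_{x_2^*}\sum_\pm\ln\Big|1-e^{-\pi[|x_1-x_2^*|+i(\tau_1\mp\tau_2)]/\ell}\Big|.$$
Here $x_2^*$ runs over $x_2$ and its mirror images in the two vertical sides. On a circle of radius $a\le\ell/8$ about a point of the core, the direct term is $(2K)^{-1}\ln(\ell/|z_1-z_2|)+O(1)$. The other terms have a bounded sum, because the cell is at least $\ell$ wide. Averaging over the circle gives Eq. (15).

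The core has area $K\ell^2/4K_0$. By Eq. (15) and the definition of $\ell$,
$$\mathbb EM\ge C^{-1}gK\ell^{2-1/2K}=C^{-1}.$$

For the denominator, regard the cell as part of a cylinder of circumference $\ell$. The form $\mathcal D_c-K_1\mathcal A_c$ is at most the form $\mathcal D$ of that cylinder. Neutral moments of $M$ are therefore at most their values on the cylinder. Equations (4) and (5) give
$$\mathbb E|M|^{2m}\le(m!)^p\Big[g^2\,\frac{K\ell^2}{K_0}\,\ell^{2-1/K}F(K/2)\Big]^m=(m!)^p\Big[\frac{F(K/2)}{KK_0}\Big]^m.$$
The bracket is bounded for $K\ge K_0$, and $p\le\max(1,1/K_0)<2$. The denominator is thus bounded, which proves Eq. (14).

### C. Phase locking in a block

The number $w_*$ may be small, and the field $\Delta$ does not fluctuate weakly. Nevertheless, a large block locks the two phases almost perfectly.

**Lemma 3.** *For fixed $N$, $W_1^0\to1$ as $n\to\infty$, uniformly over all cell bonds with $w_1\ge w_*$.*

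The proof compares the block with a problem of statistical inference. This use of Lemma 1(i) on the Nishimori line follows Garban and Spencer [20]. Garban and Sepúlveda [21] related reconstruction of the free field to the BKT transition.

*Proof.* Shrink the block to $Q=(0,1)\times(0,N)$, so that the cells have side $1/n$. The law of $\Delta$ then does not depend on $n$. Its covariance is $b^2\ln(1/|z-w|)$ plus a smooth function on $Q\times Q$, with
$$b^2=1/K_3<2.$$

*Step 1: an inference problem.* Draw $t$ uniformly, and draw $\Delta$ independently from its Gaussian law. Observe
$$Y_c=t+\Delta(c)+\varepsilon_c\pmod{2\pi},$$
where the noises $\varepsilon_c$ are independent with density proportional to the even function $w$.

Given $Y$, the law of $(t,\Delta)$ is the original law weighted by $\prod_cw(t+\Delta(c)-Y_c)$. This is the ferromagnet that defines $W^0$, with phase shifts $-Y_c$. By Lemma 1(i),
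$$W_1^0\ge\big|\mathbb E[e^{it}\mid Y]\big|\qquad\text{for every }Y. \tag{16}$$
It remains to estimate $e^{it}$ from $Y$.

*Step 2: the observations recover the vertex operator.* Let $\mathcal V=\;:\!e^{i\Delta}\!:$. For $f\in C_c^\infty(Q)$, with value $f_c$ at the center of $c$, set
$$\mathcal V_n(f)=\frac1{n^2w_1}\sum_cf_c\,e^{iY_c+{\rm Var}\,\Delta(c)/2}.$$
On the support of $f$ we have ${\rm Var}\,\Delta(c)\le b^2\ln n+O(1)$. Given $(t,\Delta)$, the variance of $\mathcal V_n(f)$ is therefore $O(w_*^{-2}n^{b^2-2})$, which tends to zero. Its conditional mean is
$$e^{it}\,n^{-2}\sum_cf_c\,e^{i\Delta(c)+{\rm Var}\,\Delta(c)/2}.$$

This converges in $L^2$ to $e^{it}\mathcal V(f)$. Indeed, the covariance between any two regularizations of $\Delta$, by cell averages or by mollifiers, converges off the diagonal. On the support of $f$ it is at most $b^2\ln(1/|z-w|)+O(1)$. As $b^2<2$, dominated convergence gives the same limit for all the mixed second moments. Hence
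$$\mathcal V_n(f)\to e^{it}\mathcal V(f)\quad\text{in }L^2,\text{ uniformly in }w. \tag{17}$$

*Step 3: the vertex operator determines $t$.* Let $t'$ be an independent standard Gaussian. Apply the Aru–Junnila theorem to $\Delta+t'$ on rectangles that exhaust $Q$ from inside. It shows that $\nabla\Delta$ is a function of $e^{it'}\mathcal V$. The law of $t'$ modulo $2\pi$ has a positive density, so $\nabla\Delta$ is almost surely the same function of $e^{it}\mathcal V$.

Since $\Delta$ has zero mean on $Q$, its gradient determines $\Delta$, and hence $\mathcal V$. Moreover $\mathcal V\ne0$ almost surely. Otherwise $\nabla\Delta$ would take one fixed value with positive probability. Thus $e^{it}\mathcal V$ determines both $\mathcal V$ and $e^{it}$.

*Step 4: approximation.* Let $\delta>0$. By Step 3, there are test functions $f_1,\dots,f_r$ and a continuous function $H$, with $|H|\le1$, such that
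$$\mathbb E\,\big|H\big(e^{it}\mathcal V(f_1),\dots,e^{it}\mathcal V(f_r)\big)-e^{it}\big|<\delta.$$
By Eq. (17), $H_n=H(\mathcal V_n(f_1),\dots,\mathcal V_n(f_r))$ satisfies $\mathbb E|H_n-e^{it}|<2\delta$ for large $n$, uniformly in $w$. Since $H_n$ is a function of $Y$, Eq. (16) gives
$$W_1^0\ge{\rm Re}\,\mathbb E[\bar H_ne^{it}]\ge1-2\delta.\qquad∎$$

### D. Reduction to the Villain model

Given $\alpha$, make the following choices in order:

1. Choose $s$ as in Eq. (8), and then $\epsilon$ as in Lemma 2.
2. Choose $N\ge3$ so that $s_N\le\min(s,\epsilon/4)$.
3. Using Eq. (14) and Lemma 3, choose $n$ so that $W_1^0\ge e^{-\epsilon/4}$.

These choices depend only on $\alpha$ and $K_0$. Since $T_{\rm MF}\ell$ is bounded, Eq. (10) holds for $T\le\lambda T_{\rm MF}$, with $\lambda=\lambda(\alpha,K_0)>0$.

By Eq. (13), every interchain bond has $W_1\ge e^{-\epsilon/2}$. Lemma 2 lets us replace it by $V_s$. Lemma 1(ii) lets us raise the variance along the chains from $s_N$ to $s$. The correlations of the $\Theta_{j,k}$ are therefore at least those of the Villain model, on a rectangle that grows to $\mathbb Z^2$ with $L$.

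Finally, each window of length $K\beta$ is at least two cells wide, so it contains a whole bottom-row cell. All correlations are nonnegative. Before making the comparisons above, we may therefore restrict the two integrals in $G$ to the cores of two such cells. These cells are distinct for large $R$.

In the comparison model, $\theta=\Theta_{j,k}+\sigma_c+\xi_c$ on such a cell, and neither $\sigma_c$ nor $\xi_c$ enters the interaction. By Eq. (15), each insertion contributes $e^{\pm i\Theta_{j,k}}$ times a factor at least
$$C^{-1}\ell^{-1/4K}e^{-{\rm Var}\,\sigma_c/2}.$$
This bound is uniform in $a$, so it survives the limit $a\to0$. The lattice distance between the two sites is at most a constant times $R$. Letting $L\to\infty$ and using Eq. (8) proves (b). Part (c) is proved in Appendix B.

## V. Conclusion

For every $K>1/2$, an arbitrarily weak Josephson coupling gives the planar array an algebraic phase, with vortices fully included. In the continuum model, $T_c$ never exceeds the chain mean-field value. It also never falls below a fixed fraction of that value, uniformly in $K\ge K_0$. The decay exponent tends to zero with $T/T_{\rm MF}$.

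Equation (7) can be compared with the fits of Ref. [2]. With the velocity restored,
$$T_{\rm MF}=\frac v{2\pi}\,\big[2gF(K)/v\big]^{2K/(4K-1)}.$$
Take $a$ equal to the lattice spacing and put $\eta_0=t_y/t_x$. The two parameter sets of that work give:

| $K$ | $v/U$ | $\rho_0t_x/U$ | $T_{\rm MF}/U$ | fitted $T_c/U$ [2] |
|---|---|---|---|---|
| 2.77 | 0.77 | 0.325 | $1.7\,\eta_0^{0.55}$ | $0.837\,\eta_0^{0.55}$ |
| 1.91 | 0.53 | 0.1825 | $0.94\,\eta_0^{0.575}$ | $0.448\,\eta_0^{0.575}$ |

Both suggest $A(K)\approx1/2$. This is only indicative, because the identification of $a$ is a convention.

Several questions remain open:

- The theorem concerns the coupled-TLL action. We do not derive that action from the Bose-Hubbard Hamiltonian.
- The upper bounds (a) and (c) are proved only for $a=0$.
- Lemma 3 gives no rate, so $\lambda$ is not explicit.
- We do not treat the jump of the helicity modulus, or the range $1/4<K\le1/2$, where the coupling is still relevant.

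## Appendix A: Proof of Lemma 1

A uniform angle is the limit of a Gaussian of diverging variance, so we may take $X$ Gaussian. Write two independent copies as $X=u-v$ and $X'=u+v$. Then $u$ and $v$ are independent and identically distributed.

(i) Give $X$ the original couplings and $X'$ the modified ones. Put $U_b=k_b\cdot u+\omega_b/2$ and $U'_b=k_b\cdot v+\omega_b/2$. Then
$$J_b\cos(k_b\cdot X)+J_b'\cos(k_b\cdot X'+\omega_b)=(J_b+J_b')\cos U_b\cos U'_b+(J_b-J_b')\sin U_b\sin U'_b.$$
For any phase $\omega$, we also have
$$\cos(\rho\cdot X)-\cos(\rho\cdot X'+\omega)=2\sin(\rho\cdot u+\omega/2)\sin(\rho\cdot v+\omega/2).$$
Expand the exponential of the couplings. The average of this last difference becomes a sum of terms $\mathbb E[f(u)f(v)]=(\mathbb Ef)^2$, with $f$ real and with nonnegative coefficients. Optimizing over $\omega$ proves (i). Taking all $J_b'=0$ shows that $\Omega\ge0$.

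(ii) A Gaussian vector of larger covariance is $X$ plus an independent Gaussian vector. Condition on the latter and apply (i).

(iii) Take $J_b'=J_b$ and $\omega_b=0$. The same expansion shows that, in the duplicated ferromagnet, $(f_1,f_2)\mapsto\langle f_1(u)\overline{f_2(v)}\rangle$ is a positive semidefinite Hermitian form.

Choose $f_1(u)=e^{i(\rho+\rho')\cdot u}$ and $f_2(u)=e^{i(\rho-\rho')\cdot u}$. The off-diagonal entry is $\Omega(\rho)\Omega(\rho')$, and the diagonal entries are $\Omega(\rho\pm\rho')$. Cauchy–Schwarz proves (iii).

By the inequality of arithmetic and geometric means, (iii) also gives Ginibre's inequality: nonnegative combinations of cosines are positively correlated.

## Appendix B: Algebraic upper bound

Here $a=0$, and constants may depend on $K,g,T$. Divide each chain into windows of length $K\beta$. For a window $\omega$, let $\Psi_\omega$ and $M_\omega$ be the integrals of $\psi_j$ and $\psi_j\bar\psi_{j+1}$ over it.

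**Local moments.** For any finite set $\Lambda$ of windows and any $t$,
$$\mathbb E\exp\Big[t\sum_{\omega\in\Lambda}(|\Psi_\omega|+|M_\omega|)\Big]\le C_t^{|\Lambda|}. \tag{B1}$$
To prove this, use Hölder's inequality to separate $\Psi$ from $M$, even from odd chains, and even from odd windows.

Each modulus depends on two things only. The first is the increments of the zero-frequency mode inside its window, and these are independent for different windows. The second is the nonzero Matsubara modes, which form an Ornstein–Uhlenbeck process in $x$ with gap $2\pi/\beta$. For separated windows, hypercontractivity bounds the average of a product by the product of $L^q$ norms, with a fixed $q$ (the checkerboard estimate [22]). These norms are finite by Sec. II A, which proves Eq. (B1).

Let $E_\omega$ be $I_0(|\Psi_\omega|)$ or $I_0(|M_\omega|)$, where $I_0$ is the modified Bessel function. It is at least one and has a nonnegative cosine expansion. The partition function is also at least one. Ginibre's inequality and Eq. (B1) therefore give
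$$\prod_{\omega\in\Lambda}\langle E_\omega\rangle_\Lambda\le\Big\langle\prod_{\omega\in\Lambda}E_\omega\Big\rangle_\Lambda\le C^{|\Lambda|}.$$

Fix a finite volume $\Lambda_0$ and a window $\omega_0$. By Lemma 1(i) and translation invariance, all but a vanishing fraction of the factors in a large box $\Lambda$ are at least $\langle E_{\omega_0}\rangle_{\Lambda_0}$. Hence $\langle E_{\omega_0}\rangle_{\Lambda_0}\le C$. So all moments of $|\Psi_\omega|$ and $|M_\omega|$ are bounded uniformly in the volume, at any coupling. In particular $G$ is bounded.

**Complex shift.** Following McBryan and Spencer [23], shift $\theta_k\to\theta_k+iu_k(x)$. Take $u$ Lipschitz and compactly supported, with $|u_k-u_{k+1}|\le1$. Require it to be constant on the two observation windows, with values $u_{\rm in}$ at the origin and $u_{\rm out}$ at $(x,j)$.

Taking absolute values and using Cauchy–Schwarz, we obtain
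$$\big\langle\Psi_0(0)\overline{\Psi_j(x)}\big\rangle_L\le C\exp\Big[u_{\rm out}-u_{\rm in}+\tfrac12\sum_k\mathcal D(u_k)\Big]\Big(\frac{Z(g')}{Z(g)}\Big)^{1/2}.$$
Here $Z$ is the partition function, and the local coupling is $g'=g[2\cosh(u_k-u_{k+1})-1]\le3g$.

Interpolate between $g$ and $g'$. By Lemma 1(i) and the bound on $\langle|M_\omega|\rangle$ at coupling $3g$,
$$\ln\frac{Z(g')}{Z(g)}\le C\sum_\omega\sup_\omega\,(u_k-u_{k+1})^2.$$

At separation $r$ from the origin, choose $u=\delta\max\{0,\ln[R/(1+r)]\}$, flattened on the two windows. For large $R$, the exponent is then at most $-\delta\ln R+C\delta^2\ln R+C$. A small $\delta>0$ proves (c).
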